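\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,dsfont}
\usepackage{tcolorbox}
\usepackage{hyperref}\hypersetup{colorlinks=true, linkcolor=purple, urlcolor=cyan}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of the speed criterion]{A short proof of the speed criterion for excited random walks with long backward steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a multi-excited random walk on $\Z$ with steps in $\{-L,\dots,-1,1\}$ and expected total drift $\delta>1$. Nguyen proved that its speed exists and is positive exactly when $\delta>2$, extending the theorem of Basdevant and Singh for $L=1$. We give a short, self-contained proof. It rests on one explicit quadratic function of the backward jump counts, whose mean increment outside a finite set is $2-\delta$ times a positive linear form, plus a positive constant. Summing this identity gives positive speed for $\delta>2$. Doob's inequality then gives zero speed for all $\delta\in(1,2]$, with no separate treatment of the critical value. Neither generating functions nor limit theorems for branching processes are needed.
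\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An excited random walk chooses each step according to a law that depends on how often it has visited its current position. The model goes back to Benjamini and Wilson \cite{BW2003} and, with several cookies per site, to Zerner \cite{Z2005}. For nearest-neighbour walks on $\Z$, Basdevant and Singh \cite{BS2008} showed that the speed is positive precisely when the total drift $\delta$ of the cookies at a site exceeds $2$, following partial results in \cite{MPV2006}. Kosygina and Zerner \cite{KZ2008} extended this to random cookies of both signs, and limit laws for that model were obtained in \cite{KM2011}. Davis and Peterson \cite{DP2017} allowed long jumps, proved that the walk is transient if and only if $\delta>1$, and conjectured that the threshold for positive speed is still $2$. Nguyen \cite{N2022} confirmed this when only the backward jumps are long. The purpose of this note is to give a simpler proof of that result. More background can be found in the survey \cite{KZ2013}.

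\subsection{The model and the main result}
Fix positive integers $L$ and $M$, and probability measures $q_1,\dots,q_M,\nu$ on $\Lambda:=\{-L,\dots,-1,1\}$. Put $q_j:=\nu$ for $j>M$. The \emph{$(L,1)$-excited random walk} $\X=(X_n)_{n\ge0}$ starts at $0$ and, on its $j$-th visit to a site, makes a step with law $q_j$. That is,
$$\P(X_{n+1}=X_n+i\mid X_0,\dots,X_n)=q_j(i),\quad\text{where } j=\#\{k\le n:X_k=X_n\}.$$
We write $d_j:=\sum_{i\in\Lambda}i\,q_j(i)$ for the mean of $q_j$, and call
$$\delta:=d_1+\dots+d_M$$
the \emph{expected total drift}. Our standing hypothesis is that of \cite{N2022}.

\begin{tcolorbox}
\begin{assumption}\label{A}
The mean of $\nu$ is zero. For $1\le j\le M$, we have $d_j>0$ and $q_j(1)<1$.
\end{assumption}
\end{tcolorbox}

\begin{tcolorbox}
\begin{theorem}[Nguyen \cite{N2022}]\label{th:main}
Let Assumption~\ref{A} hold and let $\delta>1$. Then
\begin{itemize}
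\item[(a)] $X_n/n$ converges almost surely to a constant $v\ge0$;
\item[(b)] $v>0$ when $\delta>2$, and $v=0$ when $\delta\in(1,2]$.
\end{itemize}
\end{theorem}
\end{tcolorbox}

\subsection{Outline of the proof of Theorem \ref{th:main}}
As in \cite{BS2008,N2022}, the numbers of backward jumps across successive edges form a Markov chain $\ZZ$, and the question is whether its stationary law has a finite mean. Both papers answer it through the asymptotic analysis of a functional equation. At $\delta=2$ this leaves a degenerate alternative, which is excluded by coupling $\ZZ$ with a critical Galton--Watson process with emigration. For $L=1$ the required limit theorem for that process was available in the literature, while its multi-type version occupies a large part of \cite{N2022}. The case $\delta<2$ is reached there by a further comparison argument. The proof in \cite{KZ2008} also relies on limit theorems for branching processes with migration.

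We keep the chain $\ZZ$ and replace all of this analysis. Section~\ref{sec:branching} rederives the branching structure. In Section~\ref{sec:drift} we compute exactly the mean increments of a linear function $Y$ and a quadratic function $H$ of the chain. Outside a finite set they are
$$1-\delta\qquad\text{and}\qquad(2-\delta)Y+c,$$
where $c>0$ is a constant. Section~\ref{sec:speed} deduces the theorem. If $\delta>2$, the mean of $Y$ stays bounded because $H\ge0$. If $1<\delta\le2$, then $H$ is a strict submartingale during an excursion from a suitable finite set. A finite stationary mean would make this submartingale uniformly integrable, which is impossible because it ends no higher than it starts.

The method belongs to the Lyapunov function approach of Foster and Lamperti; see \cite{Lamperti,MT,HMW2013}. Kozma, Orenshtein and Shinkar \cite{KOS2016} applied that approach to recurrence and transience of excited random walks. The contribution here is the use of the exact identity for $H$, together with the $L^2$ argument that covers $\delta=2$. No result from the works above is assumed, not even transience. We use only Birkhoff's ergodic theorem and textbook facts about martingales.

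\section{Branching structure of the backward jumps}\label{sec:branching}

Write $\Z_+=\{0,1,2,\dots\}$, $\N=\{1,2,\dots\}$ and $[L]=\{1,\dots,L\}$. For a vector $z=(z_1,\dots,z_L)$ with non-negative entries, put
$$|z|:=z_1+\dots+z_L,\qquad g(z):=|z|+z_1.$$
Since $0\le d_j\le 2q_j(1)-1$ and $\nu$ has mean zero, Assumption~\ref{A} gives
\begin{equation}\label{ell}
1/2\le q_j(1)<1\quad\text{for all } j\in\N.
\end{equation}

A \emph{stack} is a sequence $\eta=(\eta_j)_{j\in\N}$ of independent random variables in which $\eta_j$ has law $q_j$. We construct $\X$ from independent stacks $\xi_x=(\xi_{x,j})_{j\in\N}$, $x\in\Z$, by letting $\xi_{x,j}$ be the step taken on the $j$-th visit to $x$.

For $n\ge0$ let $T_n:=\inf\{k\ge0:X_k=n\}$. The walk cannot skip a site when it moves to the right, so the submartingale $(X_{k\wedge T_n})_{k\ge0}$ is bounded above by $n$ and converges a.s. As every step is a non-zero integer, $T_n<\infty$ a.s.

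The decomposition that follows is a pathwise form of the one in \cite[Section~2]{N2022}, which builds on \cite{KKS,BS2008,HW2016}. For $x\le n$ define $V_x^n\in\Z_+^L$ by
$$V^n_{x,\ell}:=\#\{k<T_n: X_k\ge x,\ X_{k+1}=x-\ell\},\qquad \ell\in[L].$$
Before time $T_n$ the walk leaves the half-line $[x,\infty)$ exactly $|V^n_x|$ times, and it can enter this half-line only by a jump from $x-1$ to $x$. It therefore makes $|V_x^n|+\ind{x\ge1}$ such jumps. It also makes $V^n_{x,1}$ backward jumps that land at $x-1$. Counting all jumps, we get
\begin{equation}\label{hitting}
T_n=n+\sum_{x\le n}g(V_x^n).
\end{equation}

Given $z\in\Z_+^L$ and a stack $\eta$, let $N=N(z,\eta)$ be the index of the $(|z|+1)$-th entry of $\eta$ that equals $1$. It is a.s.\ finite by \eqref{ell}. With the convention $z_{L+1}=0$, define $\Phi(z,\eta)\in\Z_+^L$ by
\begin{equation}\label{Phi}
\Phi(z,\eta)_\ell:=z_{\ell+1}+\#\{j\le N:\eta_j=-\ell\},\qquad\ell\in[L].
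\end{equation}

\begin{proposition}\label{prop:rec}
We have $V_n^n=0$ and $V_x^n=\Phi(V_{x+1}^n,\xi_x)$ for $0\le x<n$.
\end{proposition}

\begin{proof}
The first claim holds because $X_k<n$ for $k<T_n$. Let $0\le x<n$. Before $T_n$ there are $|V^n_{x+1}|+1$ forward jumps from $x$, and the last jump from $x$ is one of them. So the steps taken from $x$ are exactly the $\xi_{x,j}$ with $j\le N(V_{x+1}^n,\xi_x)$. A jump from $[x,\infty)$ to $x-\ell$ either is one of these steps or starts in $[x+1,\infty)$, and there are $V^n_{x+1,\ell+1}$ jumps of the latter kind.
\end{proof}

As $n\to\infty$, the vector $V_x^n$ increases coordinatewise to a limit $V_x$, whose entries may be infinite. By Proposition~\ref{prop:rec}, for $x\ge0$ and fixed $m\in\Z_+$, the vector $V_x^{x+m}$ is a function of $(\xi_x,\xi_{x+1},\dots)$, and this function does not depend on $x$. The same is then true of $V_x$. Since the stacks are i.i.d.,
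\begin{equation}\label{erg}
(V_x^{x+m})_{x\ge0}\ \text{ and }\ (V_x)_{x\ge0}\ \text{ are stationary and ergodic.}
\end{equation}

Finally, let $\ZZ=(Z_n)_{n\ge0}$ be the Markov chain on $\Z_+^L$ that moves from $z$ to $\Phi(z,\eta)$, using an independent stack $\eta$ at each step. A subscript on $\E$ or $\Var$ indicates its initial state or law. By Proposition~\ref{prop:rec}, if $Z_0=0$ then $Z_n$ has the law of $V_0^n$.

\section{A quadratic Lyapunov function}\label{sec:drift}

For $z\in\Z_+^L$ set
$$Y(z):=\sum_{\ell=1}^L\ell z_\ell,\qquad W(z):=\sum_{\ell=1}^L\ell^2z_\ell,\qquad H(z):=\frac{Y(z)^2-W(z)}2.$$
Think of $z$ as a population with $z_\ell$ particles of weight $\ell$. Then $Y(z)$ is the total weight, and $H(z)$ is the sum, over all unordered pairs of distinct particles, of the product of their weights. In particular,
\begin{equation}\label{Hbounds}
0\le\binom{|z|}2\le H(z)\le Y(z)^2.
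\end{equation}
Let $F$ be the finite set $\{z\in\Z_+^L:|z|<M\}$, and let
$$c:=1-\delta+\sum_{1\le i<j\le M}d_id_j.$$
Bonferroni's inequality, applied to independent events of probabilities $d_1,\dots,d_M\in(0,1)$, gives $c\ge\prod_{j=1}^M(1-d_j)>0$.

\begin{tcolorbox}
\begin{lemma}\label{lem:drift}
We have $\E_z[H(Z_1)]<\infty$ for every $z$. If $z\notin F$, then
\begin{align}
\E_z[Y(Z_1)]&=Y(z)+1-\delta,\label{meanY}\\
\Var_z[Y(Z_1)]&\le2L^2(|z|+1),\label{varY}\\
\E_z[H(Z_1)]&=H(z)+(2-\delta)Y(z)+c.\label{meanH}
\end{align}
\end{lemma}
\end{tcolorbox}

\begin{proof}
Write $Z_1=\Phi(z,\eta)$, $N=N(z,\eta)$ and $S_j=\eta_1+\dots+\eta_j$. According to \eqref{Phi}, each old particle loses one unit of weight, and each negative $\eta_j$ with $j\le N$ adds a particle of weight $-\eta_j$. The other $|z|+1$ entries among $\eta_1,\dots,\eta_N$ equal $1$. Hence
\begin{align*}
Y(Z_1)&=\big(Y(z)-|z|\big)+\big(|z|+1-S_N\big)=Y(z)+1-S_N,\\
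W(Z_1)&=\big(W(z)-2Y(z)+|z|\big)+\Big(\sum_{j=1}^N\eta_j^2-|z|-1\Big).
\end{align*}
Since $S_N^2-\sum_{j\le N}\eta_j^2=2\sum_{j\le N}\eta_jS_{j-1}$, it follows that
\begin{equation}\label{pathH}
H(Z_1)=H(z)+2Y(z)+1-(Y(z)+1)S_N+\sum_{j=1}^N\eta_jS_{j-1}.
\end{equation}
By \eqref{ell}, $N$ is stochastically dominated by the time of the $(|z|+1)$-th head in fair coin tossing. Thus $\E[N]\le2(|z|+1)$ and $\E[N^2]<\infty$. As $|S_N|\le LN$ and $\sum_{j\le N}|\eta_jS_{j-1}|\le L^2N^2$, the variable $H(Z_1)$ is integrable.

Now let $z\notin F$. Then $N>M$, while $d_j=0$ for $j>M$, so
$$S_N-\delta=\sum_{j\ge1}(\eta_j-d_j)\ind{N\ge j}.$$
The event $\{N\ge j\}$ is determined by $\eta_1,\dots,\eta_{j-1}$. The summands are therefore centred and orthogonal, with second moments at most $L^2\P(N\ge j)$. This gives $\E[S_N]=\delta$ and $\Var[S_N]\le L^2\E[N]$, which proves \eqref{meanY} and \eqref{varY}. For the same reasons, and by Fubini's theorem,
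$$\E\Big[\sum_{j=1}^N\eta_jS_{j-1}\Big]=\sum_{j\ge1}d_j\,\E\big[S_{j-1}\ind{N\ge j}\big]=\sum_{j=1}^Md_j\,\E[S_{j-1}]=\sum_{i<j\le M}d_id_j.$$
Taking expectations in \eqref{pathH} yields \eqref{meanH}.
\end{proof}

\begin{remark}
The functions $Y$ and $H$ are the coefficients of $t$ and $t^2$ in $\prod_{\ell}(1+\ell t)^{z_\ell}$. The stationary expectation of this product is the function studied in \cite[Section~4]{N2022}. Thus \eqref{meanY} and \eqref{meanH} correspond to the first two orders of the one-step computation behind the functional equation there, and behind that of \cite{BS2008} when $L=1$.
\end{remark}

\section{Existence of the speed and the phase transition}\label{sec:speed}

Part (a) of Theorem~\ref{th:main} is contained in the next statement. The formula is that of \cite[Theorem~4.1]{N2022}. We derive it from spatial stationarity, an idea used by Zerner \cite{Z2005} for nearest-neighbour walks.

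\begin{tcolorbox}
\begin{proposition}\label{prop:speed}
With the convention $1/\infty=0$, almost surely
$$\lim_{n\to\infty}\frac{X_n}n=v:=\frac1{1+\E[g(V_0)]}.$$
\end{proposition}
\end{tcolorbox}

\begin{proof}
We first show that $T_n/n\to1+\E[g(V_0)]$ a.s. For $n\ge m$, \eqref{hitting} gives
$$\sum_{x=0}^{n-m}g(V_x^{x+m})\le T_n-n\le\sum_{x<0}g(V_x)+\sum_{x=0}^ng(V_x).$$
By \eqref{erg}, the ergodic theorem for non-negative variables applies to the left-hand side. Letting $n\to\infty$ and then $m\to\infty$, we get $\liminf T_n/n\ge1+\E[g(V_0)]$.

For the reverse bound we may assume $\E[g(V_0)]<\infty$. Then $|V_0|<\infty$ a.s., so the walk enters the negative half-line finitely often. Each stay there is finite because all the $T_n$ are finite. Hence only finitely many jumps land at negative sites, and $\sum_{x<0}g(V_x)<\infty$ a.s. The ergodic theorem now gives $\limsup T_n/n\le1+\E[g(V_0)]$.

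Forward steps have length one, so for $T_n\le k<T_{n+1}$ we have
$$n-(T_{n+1}-T_n)\le X_k\le n.$$
If $v>0$, then $T_{n+1}-T_n=o(n)$ and $k/n\to1/v$, whence $X_k/k\to v$. If $v=0$, then $X_k/k\le n/T_n\to0$. Moreover $\X$ is the sum of a non-decreasing process and a martingale with bounded increments. The latter is a.s.\ $o(k)$, so $\liminf X_k/k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
By Proposition~\ref{prop:speed}, $v>0$ if and only if $\E[|V_0|]<\infty$.

\medskip
\underline{The case $\delta>2$.} Since $F$ is finite, Lemma~\ref{lem:drift} provides a constant $C<\infty$ such that
$$\E_z[H(Z_1)]+(\delta-2)Y(z)\le H(z)+C\quad\text{for all } z\in\Z_+^L.$$
Start the chain at $0$ and iterate this inequality. As $H(0)=0$ and $H\ge0$, we obtain
$$\frac1n\sum_{k=0}^{n-1}\E_0[Y(Z_k)]\le\frac C{\delta-2}.$$
The terms $\E_0[Y(Z_k)]=\E[Y(V_0^k)]$ increase to $\E[Y(V_0)]$. Therefore $\E[|V_0|]\le\E[Y(V_0)]\le C/(\delta-2)$, and $v>0$.

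\medskip
\underline{The case $1<\delta\le2$.} Suppose, for a contradiction, that $\E[|V_0|]<\infty$. Then $V_0$ and $V_1$ are a.s.\ finite and have a common law $\pi$. Letting $n\to\infty$ in Proposition~\ref{prop:rec} gives $V_0=\Phi(V_1,\xi_0)$, where $V_1$ is independent of $\xi_0$. So $\pi$ is a stationary law for $\ZZ$.

We have $|V_0|\ge m$ whenever $\xi_{0,1},\dots,\xi_{0,m}$ are all negative, and this has positive probability by \eqref{ell}. Thus $\pi$ has unbounded support, and by \eqref{Hbounds} we can fix a state $z\notin F$ with $\pi(z)>0$ and $H(z)\ge\max_FH$. Put
$$B:=F\cup\{z\},\qquad\tau:=\inf\{n\ge1:Z_n\in B\}.$$
As in the proof of Kac's formula \cite{Kac}, consider for $0\le k\le n$ the disjoint events
$$A_k:=\{Z_{n-k}=z,\ Z_i\notin B\text{ for }n-k<i\le n\}.$$
Stationarity and the Markov property give
$$\E[|V_0|+1]\ge\sum_{k=0}^n\E_\pi\big[(|Z_n|+1)\mathds{1}_{A_k}\big]=\pi(z)\sum_{k=0}^n\E_z\big[(|Z_k|+1)\ind{k<\tau}\big].$$
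Letting $n\to\infty$, we find
\begin{equation}\label{area}
\E_z\Big[\sum_{k=0}^{\tau-1}(|Z_k|+1)\Big]<\infty.
\end{equation}

From now on the chain starts at $z$. Then $\tau<\infty$ a.s.\ by \eqref{area}, and $Z_k\notin F$ for $0\le k<\tau$. By \eqref{meanY},
$$R_n:=Y(Z_{n\wedge\tau})+(\delta-1)(n\wedge\tau)$$
is a martingale, and by \eqref{varY} and \eqref{area} it is bounded in $L^2$. Doob's inequality gives $\E_z[\sup_nR_n^2]\le4\sup_n\E_z[R_n^2]<\infty$. Since $\delta>1$, \eqref{Hbounds} shows that
$$0\le H(Z_{n\wedge\tau})\le Y(Z_{n\wedge\tau})^2\le R_n^2,$$
so the sequence $H(Z_{n\wedge\tau})$ is dominated by an integrable variable. Since $\delta\le2$, \eqref{meanH} shows that for $n\ge1$,
$$\E_z[H(Z_{n\wedge\tau})]-H(z)=\sum_{k=0}^{n-1}\E_z\Big[\big((2-\delta)Y(Z_k)+c\big)\ind{k<\tau}\Big]\ge c.$$
By dominated convergence, $\E_z[H(Z_\tau)]\ge H(z)+c>H(z)$. But $Z_\tau\in B$, and $H\le H(z)$ on $B$ by the choice of $z$. This contradiction shows that $\E[|V_0|]=\infty$, and hence $v=0$.
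\end{proof}

\end{document}
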